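\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian Isoperimetry by the Maximum Principle]{Gaussian Isoperimetry along a Ricci Flow\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of Koirala's theorem that the conjugate heat-kernel measures of a closed Ricci flow satisfy the Gaussian isoperimetric inequality with the optimal constant. If \(u\) is a \([0,1]\)-valued solution of the heat equation and \(I\) is the Gaussian profile, then the larger of \(|\nabla u|\) and \(I(u)/\sqrt{2t}\) is a subsolution. The theorem follows from this by the maximum principle. Neither Bobkov's square-root functional nor Bamler's sharp gradient estimate is used, and Bobkov's inequality is recovered as a corollary.
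\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Borell \cite{Borell} and Sudakov--Tsirelson \cite{ST}, no subset of \(\mathbb R^n\) has smaller Gaussian perimeter than a half-space of the same Gaussian measure. Write
\begin{align*}
    \varphi(r)=\frac{e^{-r^2/2}}{\sqrt{2\pi}},
    \qquad
    \Phi(r)=\int_{-\infty}^r\varphi(z)\,dz,
    \qquad
    I=\varphi\circ\Phi^{-1},
\end{align*}
and extend \(I\) continuously to \([0,1]\) by \(I(0)=I(1)=0\). For the Euclidean heat-kernel measure at time \(\tau\), the theorem states that a set of measure \(a\) has perimeter at least \(I(a)/\sqrt{2\tau}\).

Koirala \cite{Koirala} showed that the same bound holds on every closed Ricci flow, and deduced from it concentration, log-Sobolev and Poincar\'e estimates of Hein--Naber \cite{HN} and Bamler \cite{Bamler}. Our aim is to give a simpler proof of his theorem.

Throughout, \(M^n\) is a closed manifold, \((g_t)_{t\in[s,t_0]}\) is a smooth solution of \(\partial_tg_t=-2\operatorname{Ric}_{g_t}\) on \(M\), and \(\tau=t_0-s>0\). Let \(K\) be the heat kernel of \(\Box=\partial_t-\Delta_{g_t}\). A point \(x_0\in M\) determines the conjugate heat-kernel measure
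\begin{align*}
    d\nu(y)=K(x_0,t_0;y,s)\,dg_s(y),
\end{align*}
which has total mass one. As in \cite{Koirala}, the weighted perimeter of a Borel set \(E\) is
\begin{align*}
    \operatorname{Per}_\nu(E)
    =
    \inf\left\{
    \liminf_{j\to\infty}\int_M|\nabla f_j|_{g_s}\,d\nu
    \;:\;
    f_j\in C^\infty(M;[0,1]),\ f_j\to\mathbf 1_E\text{ in }L^1(\nu)
    \right\}.
\end{align*}

\begin{theorem}[{\cite[Theorem~1.1]{Koirala}}]\label{thm:main}
    Every Borel set \(E\subset M\) satisfies
    \begin{align}
        \operatorname{Per}_\nu(E)\ge\frac{1}{\sqrt{2\tau}}\,I(\nu(E)).
        \label{eq:main}
    \end{align}
    In other words, the isoperimetric profile of \((M,g_s,\nu)\) is at least that of a Gaussian of variance \(2\tau\).
\end{theorem}

The constant cannot be improved; see Remark~\ref{rem:sharp}.

The idea of our proof is to compare a solution \(0\le u\le1\) of \(\Box u=0\) with the solution \(\Phi(z/\sigma)\) on the real line, where \(\sigma^2=2(t-s)+\varepsilon^2\). At the place where the latter takes the value \(u\), its slope is
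\begin{align*}
    \rho=\frac{I(u)}{\sigma}.
\end{align*}
The true slope \(|\nabla u|\) is a subsolution of the heat equation, by Bochner's formula. For the model slope, the chain rule gives
\begin{align*}
    \Box\rho=\frac{|\nabla u|^2-\rho^2}{\sigma^2\rho},
\end{align*}
so \(\rho\) is a subsolution wherever it is at least \(|\nabla u|\). \emph{Whichever slope is larger at a given point is therefore a subsolution there}, and the maximum principle applies to \(\max\{|\nabla u|,\rho\}\). At \((x_0,t_0)\), the entry \(\rho\) produces the right side of \eqref{eq:main}. At time \(s\), when \(u\) approximates \(\mathbf 1_E\), only the entry \(|\nabla u|\) survives, and it produces the left side.

The closest earlier arguments are of two kinds. The first is the Bakry--Ledoux proof \cite{BL} of Bobkov's inequality \cite{Bobkov97}, which also has martingale versions \cite{CHL,BM}. This is the method of Koirala \cite{Koirala}, and of Li \cite{Li}, who treats weighted super Ricci flows. (Koirala also reports that Hallgren found a version of Theorem~\ref{thm:main} independently.) It consists in showing that
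\begin{align*}
    \sqrt{I(u)^2+2(t_0-t)|\nabla u|^2}
\end{align*}
is a subsolution. Differentiating the square root mixes \(I'(u)\) with \(\nabla^2u\), and the resulting terms must be arranged into a nonnegative quadratic form. With the maximum there are no mixed terms, because only one entry is differentiated at a time.

The second kind of argument has two stages; see \cite[Section~6.3]{BBBC}, where it is carried out on the Heisenberg group. One first proves the sharp gradient estimate \(|\nabla u|\le I(u)/\sqrt{2(t-s)}\), due to Bakry--Ledoux \cite{BL} for static spaces of nonnegative curvature (see also \cite[Section~2]{BGL}) and to Bamler \cite[Theorem~4.1]{Bamler} for super Ricci flows. One then inserts this estimate into the evolution of \(I(u)\) and integrates in time, which gives the additive inequality of \cite{Bobkov96}. Our proof shares with this route the evolution formulas for \(|\nabla u|\) and \(I(u)\), but needs neither stage: we never have to decide which slope is larger.

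The two evolution formulas are thus classical, and so is the gluing of subsolutions by a maximum, which is familiar from Perron's method. To our knowledge, the observation that these two functions can be glued, and that this alone gives sharp Gaussian isoperimetry, is new even for a static metric.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:bobkov} is a supplement, in which we recover Bobkov's inequality and check sharpness among closed flows.

\section{The maximum principle and Gaussian isoperimetry}
\label{sec:proof}

For a continuous function \(f\) on \(M\), let
\begin{align*}
    P_{s,t}f(x)=\int_MK(x,t;y,s)f(y)\,dg_s(y),
    \qquad
    P_{s,s}f=f,
\end{align*}
be the solution of the heat equation with initial value \(f\). It takes values between \(\min f\) and \(\max f\), is continuous on \(M\times[s,t_0]\) and smooth for \(t>s\), and is smooth up to \(t=s\) when \(f\) is smooth. By definition, \(P_{s,t_0}f(x_0)=\int_Mf\,d\nu\).

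We need two standard identities. First, \(I'=-\Phi^{-1}\) and \((\Phi^{-1})'=1/I\), so \(I''=-1/I\) on \((0,1)\). Second, if \(\Box u=0\), then the Ricci flow equation gives \(\partial_t|\nabla u|^2=2\operatorname{Ric}(\nabla u,\nabla u)+2\langle\nabla u,\nabla\Delta u\rangle\). Subtracting Bochner's formula for \(\Delta|\nabla u|^2\) leaves
\begin{align}
    \Box|\nabla u|^2=-2|\nabla^2u|^2.
    \label{eq:bochner}
\end{align}

\begin{theorem}[Functional form]\label{thm:max}
    If \(f:M\to[0,1]\) is smooth and \(\varepsilon>0\), then
    \begin{align}
        \frac{1}{\sqrt{2\tau+\varepsilon^2}}\,I\left(\int_Mf\,d\nu\right)
        \le
        \int_M\max\left\{|\nabla f|_{g_s},\frac{I(f)}{\varepsilon}\right\}d\nu.
        \label{eq:max}
    \end{align}
\end{theorem}

\begin{proof}
    Put
    \begin{align*}
        u=P_{s,t}f,
        \qquad
        \sigma=\sqrt{2(t-s)+\varepsilon^2},
        \qquad
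        \rho=\frac{I(u)}{\sigma},
        \qquad
        m=\max\{|\nabla u|_{g_t},\rho\}.
    \end{align*}
    Each of \(|\nabla u|\) and \(\rho\) is continuous, and is smooth where it is positive. Where \(|\nabla u|>0\), \eqref{eq:bochner} and Kato's inequality \(|\nabla|\nabla u||\le|\nabla^2u|\) give
    \begin{align}
        \Box|\nabla u|
        =
        \frac{|\nabla|\nabla u||^2-|\nabla^2u|^2}{|\nabla u|}
        \le0.
        \label{eq:true-slope}
    \end{align}
    Where \(\rho>0\), the identities \(\Box I(u)=-I''(u)|\nabla u|^2\), \(I''=-1/I\) and \(\sigma'=1/\sigma\) give
    \begin{align}
        \Box\rho
        =
        \frac{|\nabla u|^2}{\sigma I(u)}-\frac{I(u)}{\sigma^3}
        =
        \frac{|\nabla u|^2-\rho^2}{\sigma^2\rho}.
        \label{eq:model-slope}
    \end{align}

    Let \(v=P_{s,t}\bigl(m(\cdot,s)\bigr)\ge0\). We claim that \(m\le v\). Otherwise, for some \(\delta>0\), the function \(m-v-\delta(t-s)\) has a positive maximum over \(M\times[s,t_0]\), attained at a point \(p\). At \(p\) we have \(t>s\) and \(m>0\). Choose \(h\in\{|\nabla u|,\rho\}\) with \(h(p)=m(p)\). Then \(h\) is smooth near \(p\), and \(\Box h(p)\le0\) by \eqref{eq:true-slope} or \eqref{eq:model-slope}. Since \(h\le m\) everywhere, \(h-v-\delta(t-s)\) also attains its maximum at \(p\). There its time derivative is nonnegative and its Laplacian is nonpositive, so \(\Box h(p)\ge\delta\), a contradiction.

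    In particular \(\rho(x_0,t_0)\le v(x_0,t_0)\), which is \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let \(f_j:M\to[0,1]\) be smooth, with \(f_j\to\mathbf 1_E\) in \(L^1(\nu)\). Then \(\int_Mf_j\,d\nu\to\nu(E)\). Also \(\int_MI(f_j)\,d\nu\to0\) by bounded convergence, because \(I\) is continuous and \(I(\mathbf 1_E)=0\). Apply \eqref{eq:max} to \(f_j\), bound the maximum by the sum, and let \(j\to\infty\) with \(\varepsilon\) fixed:
    \begin{align*}
        \frac{I(\nu(E))}{\sqrt{2\tau+\varepsilon^2}}
        \le
        \liminf_{j\to\infty}\int_M|\nabla f_j|_{g_s}\,d\nu.
    \end{align*}
    Now let \(\varepsilon\downarrow0\) and take the infimum over the sequences \((f_j)\).
\end{proof}

\begin{remark}[Other families of metrics]
    The flow equation entered only through the inequality in \eqref{eq:true-slope}. The proof therefore applies to super Ricci flows, \(\partial_tg_t\ge-2\operatorname{Ric}_{g_t}\), for which \eqref{eq:bochner} holds with \(\le\).

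    More generally, let \(g_t\) be any smooth family of metrics on \(M\) such that
    \begin{align}
        |\nabla P_{s,t}f|_{g_t}\le C\,P_{s,t}\bigl(|\nabla f|_{g_s}\bigr)
        \label{eq:weak-contraction}
    \end{align}
    for all smooth \(f\) and all \(t\in[s,t_0]\). Take \(v=P_{s,t}\bigl(C|\nabla f|_{g_s}+I(f)/\varepsilon\bigr)\). At a positive maximum of \(\rho-v-\delta(t-s)\) we would have both \(\Box\rho\ge\delta\) and \(\rho>v\ge|\nabla u|\), contradicting \eqref{eq:model-slope}. Hence \(\rho\le v\), and as before
    \begin{align*}
        \operatorname{Per}_\nu(E)\ge\frac{I(\nu(E))}{C\sqrt{2\tau}}.
    \end{align*}
    The two-stage argument described in the introduction uses a bound of the form \eqref{eq:weak-contraction} in each stage, and gives \(C^2\) in place of \(C\).
\end{remark}

\section{Bobkov inequality and sharpness}
\label{sec:bobkov}

Koirala obtains Theorem~\ref{thm:main} from Bobkov's inequality, which he also uses on path space. That inequality follows in turn from Theorem~\ref{thm:main}, by the subgraph construction of Ehrhard \cite{Ehrhard} and Bobkov \cite{Bobkov96,Bobkov97}. We replace the extra line in their construction by a long circle, so that the flow remains closed. The equality case, which is also treated in \cite{Koirala}, is not considered here.

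\begin{corollary}[Bobkov inequality, {\cite[Theorem~2.1]{Koirala}}]\label{cor:bobkov}
    If \(f:M\to[0,1]\) is smooth, then
    \begin{align}
        I\left(\int_Mf\,d\nu\right)
        \le
        \int_M\sqrt{I(f)^2+2\tau|\nabla f|_{g_s}^2}\,d\nu.
        \label{eq:bobkov}
    \end{align}
\end{corollary}

\begin{proof}
    Both sides are continuous in \(f\) for the \(C^1\) topology, so we may assume \(0<f<1\). Put \(w=\sqrt{2\tau}\,\Phi^{-1}(f)\) and \(k(z)=(4\pi\tau)^{-1/2}e^{-z^2/4\tau}\). Then
    \begin{align}
        \int_{-\infty}^wk(z)\,dz=f,
        \qquad
        k(w)=\frac{I(f)}{\sqrt{2\tau}},
        \qquad
        k(w)\nabla w=\nabla f.
        \label{eq:graph}
    \end{align}
    For \(L>\max|w|\), consider the closed Ricci flow \(g_t+dz^2\) on \(M\times(\mathbb R/2L\mathbb Z)\). Its conjugate heat-kernel measure at time \(s\), based at \(((x_0,0),t_0)\), is \(\nu\otimes k_L(z)\,dz\), where \(k_L(z)=\sum_{j\in\mathbb Z}k(z+2Lj)\).

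    The domain \(\{(y,z):-L<z<w(y)\}\) is bounded by the slice \(z=-L\) and the graph of \(w\). The perimeter of a smooth domain is at most the weighted area of its boundary, as one sees by taking the \(f_j\) to be cutoffs of the signed distance. Theorem~\ref{thm:main} therefore gives
    \begin{align}
        \frac1{\sqrt{2\tau}}\,I\left(\int_M\int_{-L}^{w}k_L(z)\,dz\,d\nu\right)
        \le
        k_L(-L)+\int_Mk_L(w)\sqrt{1+|\nabla w|_{g_s}^2}\,d\nu.
        \label{eq:subgraph}
    \end{align}
    As \(L\to\infty\), both the supremum and the integral of \(k_L-k\ge0\) over \([-L,L]\) tend to zero. By \eqref{eq:graph}, the limit of \eqref{eq:subgraph} is \eqref{eq:bobkov} divided by \(\sqrt{2\tau}\).
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
    If \(f\equiv a\in(0,1)\), the domains above have measure tending to \(a\), and both sides of \eqref{eq:subgraph} tend to \(I(a)/\sqrt{2\tau}\). Their perimeters lie between the two sides, so the constant in Theorem~\ref{thm:main} is optimal among closed Ricci flows.
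\end{remark}

\end{document}
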